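\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Variational structures and rigidity of surfaces]
{Variational length structures and global rigidity of piecewise constant curvature surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glickenstein and Thomas derived a family of discrete conformal structures from duality axioms and showed that their curvatures are variational. We prove a converse that needs no duality axioms: in Euclidean, hyperbolic, and spherical background, we classify all rules for computing edge lengths from vertex variables that make the angles of each triangle a gradient. We then study when curvature determines the metric in Euclidean and hyperbolic background. We prove a maximum principle and global rigidity for strictly weighted Delaunay metrics in every discrete conformal structure with connected domain, with no restriction on the weights. For generic weights in the Glickenstein--Thomas families, strictness is not needed. Without the Delaunay condition, we find exactly which weights on a triangle give convexity and rigidity. All other weights, including all those with an imaginary radius, give counterexamples on a bipyramid.
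\end{abstract}
\maketitle

\section{Introduction}

Circle packings and vertex scalings both compute the edge lengths of a triangulated surface from numbers attached to the vertices. Their usefulness rests on two facts. The curvature is the gradient of a functional, and the curvature determines the metric.

Glickenstein and Thomas \cite{GT}, following \cite{G}, placed these examples in a family of discrete conformal structures described by vertex weights $\alpha$ and edge weights $\eta$. They derived the family from axioms about dual cells and constructed the functional. They proved that its Hessian is positive (up to scaling) when all partial edge lengths and all edge heights are positive. Xu \cite{Xu} later proved global rigidity when $\alpha\geq0$ and $\eta$ satisfies certain inequalities.

We have three aims. The first is to show that the existence of the functional on each triangle forces the form of the lengths. The second is to prove global rigidity for all weights under a condition weaker than positivity of the heights. The third is to determine the weights for which no condition on the metric is needed. The triangulation is fixed throughout, and we do not address existence of metrics with prescribed curvature.

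\subsection{Length structures on triangulations}

Let $(M,T)$ be a closed connected surface with a simplicial triangulation and vertex set $V$. The background geometry $\G$ is $\E$, $\H$, or $\S$. The angle of a triangle at vertex $i$ is $\gamma_i$, and the curvature $K_i$ is $2\pi$ minus the sum of the angles at $i$. A \emph{cocycle} is a function $\omega_{ij}=-\omega_{ji}$ on oriented edges whose sum around each triangle is zero.

\subsubsection{Variational structures}

\begin{definition}
A \emph{length structure} on a connected open set $U\subset\R^V$ is a collection of smooth functions $\ell_{ij}(u)$, one for each edge, that make every triangle a nondegenerate triangle in $\G$ and satisfy $\partial\ell_{ij}/\partial u_k=0$ for $k\neq i,j$. It is \emph{variational} if in each triangle $\{i,j,k\}$
\[
\frac{\partial\gamma_i}{\partial u_j}=\frac{\partial\gamma_j}{\partial u_i}.
\]
We denote this common value by $w_{ij}^k$.
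\end{definition}

\subsubsection{Discrete conformal structures}

A \emph{discrete conformal structure} \cite{GT} is a length structure, with variables called $f_i$, together with splittings $\ell_{ij}=d_{ij}+d_{ji}$ that depend only on $f_i$ and $f_j$. In each triangle the perpendiculars at the three splitting points must meet at a center, possibly beyond infinity. The derivative $\partial\ell_{ij}/\partial f_i$ must be $d_{ij}$, $\tanh d_{ij}$, or $\tan d_{ij}$, according to the background.

The classification in \cite{GT} was completed by Xu and Zheng \cite{XZ}. It states that for $\G=\E$
\begin{equation}\label{eq:E}
\ell_{ij}^2=\alpha_ie^{2f_i}+\alpha_je^{2f_j}+2\eta_{ij}e^{f_i+f_j},
\end{equation}
and that for $\G=\H$ one of the following holds on all edges:
\begin{align}
\cosh\ell_{ij}&=\lambda\sqrt{\lambda+\alpha_ie^{2f_i}}\sqrt{\lambda+\alpha_je^{2f_j}}+\eta_{ij}e^{f_i+f_j},\label{eq:H}\\
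\cosh\ell_{ij}&=\cosh(f_i-f_j+\omega_{ij})+\eta_{ij}e^{f_i+f_j}.\label{eq:twisted}
\end{align}
Here $\alpha_i$ and $\eta_{ij}$ are real constants, $\lambda=\pm1$, the radicands are positive, and $\omega$ is a cocycle. The families found in \cite{GT} are \eqref{eq:E}, and \eqref{eq:H} with $\lambda=1$. We call these \emph{standard}. In a standard structure, each triangle has a symmetric $3\times3$ \emph{weight matrix} $G$, with $G_{ii}=\alpha_i$ and $G_{ij}=-\eta_{ij}$.

\subsubsection{The Delaunay condition}

\begin{definition}
An edge $\{i,j\}$ is \emph{Delaunay} at $u$ if $\partial K_i/\partial u_j\leq0$, and \emph{strictly Delaunay} if the inequality is strict. We call $u$ Delaunay if every edge is Delaunay at $u$.
\end{definition}

We use this for variational structures, where it reads $w_{ij}^k+w_{ij}^l\geq0$ for the two triangles on the edge, and for discrete conformal structures, with $f$ in place of $u$. By the angle variation formulas of \cite{GT}, it is the usual weighted Delaunay condition. For instance, in \eqref{eq:E} we have $w_{ij}^k=h_{ij}/\ell_{ij}$, where the height $h_{ij}$ is the signed distance from the center of the triangle to the edge. If all heights are positive, then all edges are strictly Delaunay.

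\subsection{Main theorems}

\subsubsection{Classification of variational structures}

Write $C_{ij}=\cosh\ell_{ij}$ if $\G=\H$ and $C_{ij}=\cos\ell_{ij}$ if $\G=\S$.

\begin{theorem}\label{thm:classification}
A length structure is variational if and only if it has one of the following forms, with constants $\eta_{ij}$.
\begin{itemize}
\item In Euclidean background,
\begin{align}
\ell_{ij}^2&=\alpha_ie^{2\tau u_i}+\alpha_je^{2\tau u_j}+2\eta_{ij}e^{\tau(u_i+u_j)},\quad\text{or}\label{eq:V1}\\
\ell_{ij}^2&=\mu(u_i-u_j)^2+2\omega_{ij}(u_i-u_j)+\eta_{ij},\label{eq:V2}
\end{align}
where $\tau\neq0$, $\alpha_i$, and $\mu$ are constants and $\omega$ is a cocycle.
\item In hyperbolic or spherical background, there are a constant $\lambda$ and positive functions $x_i(u_i)$ with $x_i''=\lambda x_i$ such that
\begin{equation}\label{eq:V3}
x_ix_jC_{ij}=\begin{cases}\eta_{ij}+x_i'x_j'/\lambda&\text{if }\lambda\neq0,\\
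\eta_{ij}+x_i'\chi_j+x_j'\chi_i&\text{if }\lambda=0,\end{cases}
\end{equation}
where $\chi_i$ is a primitive of $x_i$.
\end{itemize}
\end{theorem}

The proof is in Section \ref{sec:classification}.

\subsubsection{Rigidity of Delaunay metrics}

The next theorem expresses a finite change of curvature as a Laplace-type operator with nonnegative coefficients. It is a maximum principle for arbitrary weights.

\begin{theorem}\label{thm:comparison}
Consider a variational structure with Euclidean or hyperbolic background. Suppose the edges at vertex $i$ are Delaunay at both $u,\hat u\in U$, and put $\phi=\hat u-u$. Then
\[
K_i(\hat u)-K_i(u)=\sum_{j\sim i}W_{ij}\,(\bar C_{ij}\phi_i-\phi_j),
\]
where $W_{ij}\geq0$, $\bar C_{ij}=1$ if $\G=\E$, and $\bar C_{ij}>1$ if $\G=\H$. Furthermore, $W_{ij}>0$ if the edge $\{i,j\}$ is strictly Delaunay at $u$ or at $\hat u$.
\end{theorem}

\begin{theorem}\label{thm:rigidity}
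Consider any discrete conformal structure with Euclidean or hyperbolic background on a connected open set $U$, and let $f,\hat f\in U$ be Delaunay. Assume one of the following.
\begin{enumerate}
\item[(i)] The edges that are strictly Delaunay at $f$ or at $\hat f$ connect all the vertices.
\item[(ii)] The structure is standard and $\det G\neq0$ for every triangle.
\end{enumerate}
If $\G=\E$ and $K(\hat f)=K(f)$, then $\hat f-f$ is constant. If $\G=\H$ and $K(\hat f)\leq K(f)$, then $\hat f\leq f$; in particular, $K(\hat f)=K(f)$ implies $\hat f=f$.
\end{theorem}

Both theorems are proven in Section \ref{sec:rigidity}. The examples in Section \ref{sec:examples} show that Theorem \ref{thm:rigidity} fails if both (i) and (ii) are dropped, if $U$ is disconnected, or if $\G=\S$.

\subsubsection{Convexity and rigidity without the Delaunay condition}

Weights $(\alpha,\eta)$ on a triangle $\{1,2,3\}$ are \emph{realizable} if the standard formula gives a nondegenerate triangle for some $f$. This turns out to mean the same thing for $\E$ and $\H$. A surface is \emph{tiled} by the weighted triangle if its vertices are colored $1,2,3$, each triangle has all three colors, and the weights are assigned by color. The matrix $H=-(\partial\gamma_i/\partial u_j)$ is the contribution of the triangle to the Hessian of the functional of \cite{GT}. Here $u_i=f_i$ if $\G=\E$, and $df_i/du_i=\sqrt{1+\alpha_ie^{2f_i}}$ if $\G=\H$.

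\begin{theorem}\label{thm:sharp}
Let $\G$ be $\E$ or $\H$. For realizable weights on a triangle, the following are equivalent.
\begin{enumerate}
\item[(a)] Whenever $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{eq:star}
\alpha_i\geq0,\qquad\eta_{jk}\geq-\sqrt{\alpha_j\alpha_k},\qquad\alpha_i\eta_{jk}+\eta_{ij}\eta_{ik}\geq0.
\end{equation}
\item[(b)] $H$ is positive semidefinite whenever the triangle is nondegenerate.
\item[(c)] On every surface tiled by the triangle, the curvature determines the edge lengths (up to scale if $\G=\E$).
\end{enumerate}
The conclusion of (c) holds on any weighted surface whose triangles all satisfy \eqref{eq:star}. If \eqref{eq:star} fails, then (c) fails on the bipyramid over a $2n$-gon for every large odd $n$, and the two factors $f,\hat f$ can be taken in an arbitrarily small ball of nondegenerate factors.
\end{theorem}

The proof is in Section \ref{sec:sharp}.

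\subsection{Comparison with previous results}

The variational approach to circle packings is due to Colin de Verdi\`ere \cite{CdV}. The classifications in \cite{GT} and \cite{XZ} assume the duality axioms, and \cite{ZGZLYG} constructs such structures from hyperbolic tetrahedra. Theorem \ref{thm:classification} assumes only the symmetry that \cite{GT} obtains as a conclusion, and its list is longer. For example, \eqref{eq:V2} is not a discrete conformal structure. Its case $\mu=-1$, $\omega=0$ describes the vertical projection of a polyhedral surface, as in Izmestiev's work on convex caps \cite{Izm}. An analogous classification problem, with variables on the edges, was treated by Luo \cite{Luo1}.

Rigidity without a Delaunay condition was proven by Guo \cite{Guo} (locally) and Luo \cite{Luo3} for inversive distance packings, and by Bobenko, Pinkall, and Springborn \cite{BPS} for vertex scalings. The most general such result known to us is Xu's \cite{Xu}. It assumes \eqref{eq:star} with the middle inequality strict; for circle patterns the last inequality goes back to Zhou \cite{Zhou}. So the sufficiency of \eqref{eq:star} is Xu's theorem, apart from boundary cases. We include a short proof to cover those. The new part of Theorem \ref{thm:sharp} is necessity, with the counterexamples. It shows in particular that Xu's theorem does not extend to any weighted triangle with a negative $\alpha_i$.

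For Delaunay metrics, Luo, Sun, and Wu \cite{LSW} proved a maximum principle for vertex scalings. Y.~Luo, Xu, and Zheng \cite{LXZ} extended it to standard structures with $\alpha\geq0$ and $\eta\geq0$, subject to a regularity condition. Bobenko and Lutz \cite{BL1,BL2} proved existence and uniqueness for disjoint vertex circles. Fillastre and Izmestiev \cite{FI} proved rigidity of convex cusps with particles, which corresponds to $\alpha\equiv-1$ on a Euclidean torus; see also \cite{Pro}. The results of \cite{BL1,BL2,FI} allow the triangulation to change, which ours do not. Theorems \ref{thm:comparison} and \ref{thm:rigidity} instead allow all weights: any mixture of signs of $\alpha$, obtusely overlapping or nested circles, and the additional hyperbolic families of \cite{XZ}. The idea of using coordinates in which the Delaunay condition is convex appears for particular structures in \cite{BI} and \cite{FI}. We use a separate system of such coordinates at each vertex.

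\section{Characterization of variational structures}\label{sec:classification}

We write $\partial_i=\partial/\partial u_i$. We model $\S$ and $\H$ by $\ip{v}{v}=\epsilon$ in $\R^3$, using the Euclidean product with $\epsilon=1$ and the Lorentzian product with $\epsilon=-1$, respectively. Thus $C_{ij}=\epsilon\ip{v_i}{v_j}$. Let $\sn\ell$ be $\ell$, $\sinh\ell$, or $\sin\ell$, according to the background.

\subsection{Symmetry and centers}

In \cite{GT}, a conformal variation moves each vertex along the line through the center of the triangle. We first show that symmetry alone produces such a center.

\begin{proposition}\label{prop:center}
The matrix $(\partial_j\gamma_i)$ of a triangle is symmetric at a point of $U$ if and only if there are numbers $\tau,s_i$, or numbers $t_i$, such that for all $i\neq j$ in the triangle
\begin{align}
\partial_i\ell_{ij}^2&=\tau\ell_{ij}^2+s_i-s_j&&\text{if }\G=\E,\label{eq:symE}\\
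\partial_iC_{ij}&=t_iC_{ij}-t_j&&\text{if }\G=\H\text{ or }\S.\label{eq:symH}
\end{align}
\end{proposition}

\begin{proof}
Embed the triangle with vertices $v_1,v_2,v_3$. When only $u_i$ varies, we may hold the opposite edge fixed. Let $\xi_i$ be the resulting velocity of $v_i$. It determines, and is determined by, the derivatives of the two lengths at $i$. If $\nu_k$ is the inward unit normal to the edge $\{i,j\}$, then $\partial_j\gamma_i=-\ip{\xi_j}{\nu_k}/\sn\ell_{ij}$. So symmetry means that $\ip{\xi_i-\xi_j}{\nu_k}=0$ for each edge.

In the Euclidean plane this says $\xi_i-\xi_j=\tau_{ij}(v_i-v_j)$. Summing around the triangle shows that the three $\tau_{ij}$ agree. So symmetry is equivalent to $\xi_i=\tau v_i-c$ for some $\tau\in\R$ and $c\in\R^2$. Since $\partial_i\ell_{ij}^2=2\ip{\xi_i}{v_i-v_j}$, this gives \eqref{eq:symE} with $s_i=\tau|v_i|^2-2\ip{c}{v_i}$. Conversely, any differences $s_i-s_j$ arise from some $c$.

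In the other backgrounds, $\nu_1,\nu_2,\nu_3$ is a basis of $\R^3$, and $v_i$ spans the orthogonal complement of $\nu_j$ and $\nu_k$. Symmetry allows us to define $c\in\R^3$ by $\ip{c}{\nu_k}=-\ip{\xi_i}{\nu_k}$ for $i\neq k$. Hence it is equivalent to $\xi_i=t_iv_i-c$ for some $c$ and $t_i$. Tangency of $\xi_i$ gives $t_i=\epsilon\ip{c}{v_i}$, and pairing with $v_j$ gives \eqref{eq:symH}. Conversely, any $t_1,t_2,t_3$ arise from some $c$.
\end{proof}

For later use we record that in hyperbolic background
\begin{equation}\label{eq:center}
t_i=-\ip{c}{v_i},\qquad w_{ij}^k=\frac{\ip{c}{\nu_k}}{\sinh\ell_{ij}}.
\end{equation}

\subsection{Solving the symmetry equations}

\begin{proof}[Proof of the Euclidean case of Theorem \ref{thm:classification}]
Both \eqref{eq:V1} and \eqref{eq:V2} satisfy \eqref{eq:symE}. Conversely, suppose \eqref{eq:symE} holds in every triangle. Then $\tau=(\partial_i+\partial_j)\log\ell_{ij}$ is the same for the edges of a triangle, hence for all edges. Each vertex is missed by some edge, so $\tau$ is constant.

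The functions $s_{ij}=\frac12(\partial_i-\partial_j)\ell_{ij}^2$ form a cocycle. Differentiating the cocycle relation shows that $a_i=\partial_is_{ij}$ does not depend on the neighbor $j$. Therefore $\partial_ka_i=0$ for all $k\neq i$. Applying $\partial_i-\partial_j$ to $(\partial_i+\partial_j)\ell_{ij}^2=2\tau\ell_{ij}^2$ gives
\[
a_i-a_j=2\tau s_{ij}.
\]
If $\tau\neq0$, then $\partial_ia_i=2\tau a_i$, so $a_i=2\tau^2\alpha_ie^{2\tau u_i}$ for a constant $\alpha_i$. By \eqref{eq:symE}, the function
$e^{-\tau(u_i+u_j)}(\ell_{ij}^2-\alpha_ie^{2\tau u_i}-\alpha_je^{2\tau u_j})$
has zero differential. This is \eqref{eq:V1}. If $\tau=0$, all the $a_i$ equal one constant $2\mu$. Then $s_{ij}=2\mu(u_i-u_j)+2\omega_{ij}$ for a constant cocycle $\omega$, and integrating gives \eqref{eq:V2}.
\end{proof}

\begin{proof}[Proof of the hyperbolic and spherical cases of Theorem \ref{thm:classification}]
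Suppose \eqref{eq:symH} holds in every triangle. Since $C_{ij}^2\neq1$, the two equations on an edge determine $t_i$ and $t_j$ from $C_{ij}$ and its derivatives. Hence $t_i$ is smooth, is the same in all triangles at $i$, and satisfies $\partial_kt_i=0$ for $k\neq i$. Equality of the mixed partials of $C_{ij}$ gives
\[
t_i^2-\partial_it_i=t_j^2-\partial_jt_j.
\]
The common value is therefore a constant $\lambda$.

Let $x_i$ solve $x_i''=\lambda x_i$, with $x_i=1$ and $x_i'=-t_i$ at a base point of $U$. The function $\psi=x_i'+t_ix_i$ satisfies $d\psi=t_i\psi\,du_i$, so it vanishes on $U$. Since $x_i$ and $x_i'$ have no common zero, $x_i>0$ on $U$ and $t_i=-x_i'/x_i$. Equation \eqref{eq:symH} now reads
\[
\partial_i(x_ix_jC_{ij})=x_ix_j'.
\]
The solutions of this system are exactly \eqref{eq:V3}, which also proves the converse.
\end{proof}

\begin{remark}\label{rem:dictionary}
The structure \eqref{eq:H} has the form \eqref{eq:V3}, with
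\[
x_i=e^{-f_i},\qquad t_i=\frac{df_i}{du_i}=\sqrt{\lambda+\alpha_ie^{2f_i}}.
\]
For \eqref{eq:twisted}, write $\omega_{ij}=\psi_i-\psi_j$ on the star of a vertex, or along an unrolled strip of triangles. There the structure has the form \eqref{eq:V3}, with $\lambda=0$, $x_i=-u_i=e^{-f_i-\psi_i}$, and $t_i=1/x_i$. These $x_i$ are defined up to a common positive factor, and they need not exist globally.
\end{remark}

\begin{remark}
In Theorem \ref{thm:classification} it would not suffice to assume that $K$ is a gradient. Let the vertices of a triangulated flat torus move along arbitrary smooth curves $v_i(u_i)$. Then $K\equiv0$, but the lengths need not even be analytic.
\end{remark}

\section{Basic calculations at a vertex}\label{sec:vertex}

Fix a variational structure with Euclidean or hyperbolic background, and fix a vertex $i$. The formulas of Theorem \ref{thm:classification} make sense on the smallest open box containing $U$. In Euclidean background we set $C_{ij}=1$ and $x_j=e^{-\tau u_j}$, with $\tau=0$ for \eqref{eq:V2}.

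\subsection{Coordinates on the star}

For each neighbor $j$, let $e_j$ be the tangent vector at $i$ that points along the edge $\{i,j\}$ and has length $x_j\sn\ell_{ij}$. If $j=k$ or $\{i,j,k\}$ is a triangle, let $S_{jk}=\ip{e_j}{e_k}$. By the law of cosines, in the two backgrounds respectively,
\[
S_{jk}=\tfrac12x_jx_k(\ell_{ij}^2+\ell_{ik}^2-\ell_{jk}^2),\qquad S_{jk}=x_jx_k(C_{ij}C_{ik}-C_{jk}),
\]
where $\ell_{jj}=0$.

\begin{proposition}\label{prop:coordinates}
There are functions $z_j(u_i,u_j)$ and constants $a,b_j,n_{jk}$ such that
\begin{align}
dz_j&=\frac{x_j}{x_i}\,(C_{ij}\,du_i-du_j),\label{eq:dz}\\
S_{jk}&=n_{jk}+b_jz_k+b_kz_j+az_jz_k.\label{eq:S}
\end{align}
\end{proposition}

\begin{proof}
For \eqref{eq:V1}, take $z_j=e^{\tau(u_i-u_j)}/\tau$. Then \eqref{eq:S} holds with $a=\tau^2\alpha_i$, $b_j=\tau\eta_{ij}$, and $n_{jk}=G_{jk}$. For \eqref{eq:V2}, take $z_j=u_i-u_j$, $a=\mu$, and $b_j=\omega_{ij}$.

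In hyperbolic background, \eqref{eq:symH} gives $\partial_j(x_jC_{ij})=-t_ix_j$. So the right side of \eqref{eq:dz} is closed, and we let $z_j$ be a primitive. Put
\[
\zeta_j=x_ix_j(t_iC_{ij}-t_j),\qquad a=x_i^2(t_i^2-\lambda)=(x_i')^2-\lambda x_i^2.
\]
Then $a$ is constant. Using \eqref{eq:symH}, $x'=-tx$, and $(tx)'=-\lambda x$, we find
\[
d\zeta_j=a\,dz_j,\qquad dS_{jk}=\zeta_j\,dz_k+\zeta_k\,dz_j.
\]
Hence $\zeta_j=b_j+az_j$, and \eqref{eq:S} follows by integration.
\end{proof}

In both backgrounds we write $\zeta_j=b_j+az_j$. For a triangle $\{i,j,k\}$, let $S=S(z_j,z_k)$ be the $2\times2$ matrix given by \eqref{eq:S}. Wherever $S$ is positive definite, it defines an angle $\gamma_i$.

\begin{proposition}\label{prop:components}
Each component of $\{z\in\R^2:S(z)>0\}$ is convex.
\end{proposition}

\begin{proof}
If $a\leq0$, then $z\mapsto v^TS(z)v$ is concave for each $v$, so the whole set is convex. If $a>0$, an affine change of $z$ gives $S=n+zz^T$ for a constant matrix $n$. If $n>0$, the set is $\R^2$. Otherwise, if the set is nonempty, a congruence reduces us to $n=\diag(1,-\nu)$ with $\nu\geq0$. Then $\det S=z_2^2-\nu(1+z_1^2)$, and the components are the convex sets $\pm z_2>\sqrt{\nu(1+z_1^2)}$.
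\end{proof}

Define
\begin{gather*}
\Delta=\det S,\qquad\beta=S_{jj}\zeta_k-S_{jk}\zeta_j=\frac12\frac{\partial\Delta}{\partial z_k},\qquad X=\frac{\beta}{\sqrt\Delta},\\
m=\zeta\zeta^T-aS,\qquad g=\zeta^T\adj(S)\zeta-a\Delta.
\end{gather*}
The matrix $m=bb^T-an$ is constant. Since $\det m=-ag$, the number $g$ is also constant; for $a=0$ this follows by continuity in $a$. We have $d\beta=m_{jk}\,dz_j-m_{jj}\,dz_k$, so $\beta$ is affine in $z$. Expanding $\beta^2$ gives
\begin{equation}\label{eq:X2}
X^2+m_{jj}=\frac{gS_{jj}}{\Delta}.
\end{equation}
Differentiating $\cos\gamma_i=S_{jk}/\sqrt{S_{jj}S_{kk}}$ and using \eqref{eq:dz} gives
\begin{equation}\label{eq:dgamma}
\frac{\partial\gamma_i}{\partial z_j}=-\frac{X}{S_{jj}},\qquad
w_{ij}^k=\frac{x_j}{x_i}\frac{X}{S_{jj}},\qquad
\partial_i\gamma_i=-C_{ij}w_{ij}^k-C_{ik}w_{ik}^j.
\end{equation}

For a standard structure, substitution gives $a=\alpha_i$ and $m_{jk}=G_{ij}G_{ik}-G_{ii}G_{jk}$ in both backgrounds. Thus $\det m=\alpha_i\det G$, and so (by continuity if $\alpha_i=0$)
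\begin{equation}\label{eq:g}
g=-\det G.
\end{equation}

\subsection{Convexity of the Delaunay condition}

Let $\{i,j,k\}$ and $\{i,j,l\}$ be the two triangles on an edge. We mark the quantities of the second with a tilde. The two triangles share $S_{jj}$, $\zeta_j$, and $m_{jj}$. By \eqref{eq:dgamma}, the edge is Delaunay exactly when
\[
\Phi_j:=X+\tilde X\geq0.
\]
If $g,\tilde g<0$, then \eqref{eq:X2} gives $X/\sqrt{-m_{jj}-X^2}=\beta/\sqrt{-gS_{jj}}$, and likewise for $\tilde X$. The left side is odd and increasing in $X$. Hence
\begin{equation}\label{eq:sign}
\operatorname{sign}\Phi_j=\operatorname{sign}\Bigl(\frac{\beta}{\sqrt{-g}}+\frac{\tilde\beta}{\sqrt{-\tilde g}}\Bigr)\qquad\text{if }g,\tilde g<0.
\end{equation}

Now let $z$ move along a segment $z(0)+s\delta$, $0\leq s\leq1$, on which $S$ and $\tilde S$ are positive definite. Put
\[
Y=\frac{S_{jj}\delta_k-S_{jk}\delta_j}{\sqrt\Delta},\qquad\Psi_j=Y+\tilde Y.
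\]
With a dot for $d/ds$, the relations $\dot S_{jk}=\zeta_j\delta_k+\zeta_k\delta_j$ and $\dot\zeta=a\delta$ give
\begin{align*}
S_{jj}\dot\Delta&=2\Delta(XY+\zeta_j\delta_j),\\
S_{jj}\tfrac{d}{ds}(X\sqrt\Delta)&=\sqrt\Delta\,(\zeta_j\delta_jX-m_{jj}Y),\\
S_{jj}\tfrac{d}{ds}(Y\sqrt\Delta)&=\sqrt\Delta\,(\zeta_j\delta_jY-\delta_j^2X).
\end{align*}
Therefore
\begin{equation}\label{eq:ode}
S_{jj}\dot X=-(X^2+m_{jj})Y,\qquad S_{jj}\dot Y=-(Y^2+\delta_j^2)X.
\end{equation}
The coefficients depend only on the edge, so $(\tilde X,\tilde Y)$ solves the same system. At a zero of $\Phi_j$ we have $X^2=\tilde X^2$, and \eqref{eq:X2} and \eqref{eq:ode} give
\begin{equation}\label{eq:zero}
\frac g\Delta=\frac{\tilde g}{\tilde\Delta},\qquad\dot\Phi_j=-\frac g\Delta\,\Psi_j.
\end{equation}

\begin{proposition}\label{prop:hinge}
Suppose $\delta_j\neq0$. If $\Phi_j\geq0$ at both ends of the segment, then $\Phi_j\geq0$ on the whole segment.
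\end{proposition}

\begin{proof}
Otherwise $\Phi_j$ has zeros $s_1<s_2$ and is negative between them. By \eqref{eq:zero}, $g$ and $\tilde g$ have the same sign. If both vanish, then $X$ and $\tilde X$ are constant by \eqref{eq:X2}, a contradiction. If both are negative, then $\Phi_j$ has the sign of an affine function by \eqref{eq:sign}, again a contradiction.

If both are positive, then \eqref{eq:zero} gives $\Psi_j(s_1)\geq0\geq\Psi_j(s_2)$. By \eqref{eq:ode},
\[
S_{jj}\dot\Psi_j-\tilde X(Y-\tilde Y)\Psi_j=-(Y^2+\delta_j^2)\Phi_j>0\quad\text{on }(s_1,s_2).
\]
So the product of $\Psi_j$ with a positive integrating factor is strictly increasing on $[s_1,s_2]$. This contradicts the signs at the endpoints.
\end{proof}

\section{Rigidity of Delaunay metrics}\label{sec:rigidity}

\subsection{The maximum principle}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Let $\delta=z(\hat u)-z(u)$. Since $U$ is connected, Proposition \ref{prop:components} shows that $S>0$ along the segment from $z(u)$ to $z(\hat u)$ for every triangle at $i$. The curvature $K_i$ is a function of $z$, and \eqref{eq:dgamma} gives
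\begin{equation}\label{eq:flux}
K_i(\hat u)-K_i(u)=\sum_{j\sim i}\delta_j\int_0^1\frac{\Phi_j}{S_{jj}}\,ds.
\end{equation}
If $\delta_j\neq0$, the integrand is nonnegative by Proposition \ref{prop:hinge}. The integral is then positive if the edge is strictly Delaunay at either end.

Next integrate \eqref{eq:dz} along the straight segment from $u$ to $\hat u$. This gives
\[
\delta_j=\rho_j(\bar C_{ij}\phi_i-\phi_j),
\]
where $\rho_j>0$ and $\bar C_{ij}$ is a weighted average of $C_{ij}$ over that segment. In hyperbolic background, $x_ix_j(C_{ij}-1)$ is annihilated by $\partial_i+\partial_j$, so it is a function of $u_i-u_j$ alone. It is positive on the interval of values that $u_i-u_j$ takes on $U$. Hence $C_{ij}>1$ along the segment, and $\bar C_{ij}>1$.

If $\delta_j\neq0$, let $W_{ij}$ be $\rho_j$ times the integral in \eqref{eq:flux}. If $\delta_j=0$, the term vanishes and we take $W_{ij}=1$.
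\end{proof}

\begin{remark}
The proof uses the length formulas only on the star of $i$, so it applies at an interior vertex of any triangulated surface. Connectedness is used one triangle at a time. It suffices that, on each triangle, $u$ and $\hat u$ can be joined through nondegenerate triangles.
\end{remark}

\subsection{Global rigidity}

\begin{proof}[Proof of Theorem \ref{thm:rigidity} for \eqref{eq:E} and \eqref{eq:H}]
These structures are variational in coordinates $u_i$ that increase with $f_i$. Let $Z$ be the set of vertices at which $\phi=\hat u-u$ is largest. We argue by contradiction, assuming that $Z\neq V$ if $\G=\E$ and that $\max\phi>0$ if $\G=\H$.

At a vertex $i\in Z$ all $\delta_j$ are nonnegative. If $\G=\H$ they are all positive, and if $\G=\E$ then $\delta_j>0$ exactly when $j\notin Z$. The left side of \eqref{eq:flux} is at most zero. So $\Phi_j$ vanishes along the whole segment whenever $\delta_j>0$, and such an edge is not strictly Delaunay at $f$ or $\hat f$. This contradicts (i).

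Assume (ii). By \eqref{eq:g} and \eqref{eq:zero}, $\Psi_j=0$ whenever $\delta_j>0$. On the tangent cone at $i$ of the metric given by $f$, let $L$ be the function that is linear on each corner and has $L(e_j)=\delta_j$. Its inward normal derivatives on the two sides of $e_j$ are $Y/|e_j|$ and $\tilde Y/|e_j|$. So $L$ is locally linear wherever it is positive. As a function of the angle on unit vectors, it satisfies $L''+L=0$ there. In particular it cannot be positive in all directions, which settles the hyperbolic case.

In the Euclidean case, it follows that each maximal sector on which $L>0$ has angle $\pi$. A triangle with vertices both in $Z$ and outside $Z$ has exactly two edges from $Z$ to its complement. Such triangles join along these edges into closed strips. Unroll one strip periodically into the plane. The consecutive triangles of the strip at a vertex of $Z$ fill one of the sectors of angle $\pi$. So the side of the strip through $Z$ is a straight line, and the period is a nonzero translation along it. On the other hand, the two heights on each interior edge of the strip sum to zero, so all the unrolled triangles have the same center. The translation must fix this point, a contradiction.
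\end{proof}

The family \eqref{eq:twisted} need not have global coordinates $u$, so we treat it separately. The function $\varphi$ below plays the role of the distance function in \cite{FI}.

\begin{proof}[Proof of Theorem \ref{thm:rigidity} for \eqref{eq:twisted}]
We use the local coordinates of Remark \ref{rem:dictionary}.

We first show that at $f$ no triangle has a spacelike center $c$. By \eqref{eq:center}, the function $\varphi(p)=-\ip{c}{p}$ is positive on the triangle. If $c$ is spacelike, then $|\nabla\varphi|^2=\ip{c}{c}+\varphi^2>\varphi^2$. So at an interior point there is an open set of unit directions in which $\dot\varphi+\varphi<0$. Only countably many directions lead to a vertex. Follow an infinite geodesic ray in one of the others, unrolling the triangles that it meets. Inside each triangle, $\ddot\varphi=\varphi$. When the ray crosses an edge $\{i,j\}$ into a triangle with inward normal $\tilde\nu$, \eqref{eq:center} shows that the center changes by $(w_{ij}^k+w_{ij}^l)\sinh\ell_{ij}\,\tilde\nu$. Thus $\varphi$ is continuous and $\dot\varphi$ can only jump down. It follows that $e^{-s}(\dot\varphi+\varphi)$ is nonincreasing in arclength $s$. Hence $\dot\varphi\to-\infty$, contradicting $\varphi>0$.

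Next we find a path of Delaunay metrics. At a vertex $i$ we have $a=1$, so we may take $z_j=\zeta_j=x_jC_{ij}-x_i$ and $S=n+zz^T$. The vectors $x_jv_j-x_iv_i=e_j+z_jv_i$ have Gram matrix $n$ and are orthogonal to $c$. Since $c$ is nonzero and not spacelike, $n$ is positive semidefinite. Thus $g=-\det n\leq0$, the function $\beta$ is linear in $z$, and each component of $\{S>0\}$ is the plane or a half-plane bounded by a line through $0$.

If $g,\tilde g<0$, then $\Phi_j$ has the sign of a linear form in $z$, by \eqref{eq:sign}. If, say, $g=0$, then by \eqref{eq:X2} $X$ is constant, and either $\tilde X$ is constant or $|\tilde X|<|X|$. In this case $\Phi_j$ has constant sign.

Join $f$ to $\hat f$ by the path on which every $e^{-2f_j}$ is affine in $s\in[0,1]$. Since $x_iz_j-\frac12(x_j^2-x_i^2)$ is constant, $x_iz$ is affine in $s$. So for $0<s<1$ the vector $z(s)$ is a combination of $z(0)$ and $z(1)$ with positive coefficients. Consequently all triangles stay nondegenerate, all edges stay Delaunay, and the edges in (i) are strictly Delaunay for $0<s<1$.

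Finally, let $J_{ij}=\partial K_i/\partial f_j$ along the path. The off-diagonal entries are nonpositive. Computing in the star of $j$ with \eqref{eq:dgamma}, we get for $0<s<1$
\[
\sum_iJ_{ij}=x_j\sum_{i\sim j}(w_{ij}^k+w_{ij}^l)(C_{ij}-1)>0.
\]
Suppose $P=\{j:\hat f_j>f_j\}$ is nonempty. Then
\[
\frac{d}{ds}\sum_{i\in P}K_i=\sum_j\dot f_j\sum_{i\in P}J_{ij}>0,
\]
because both factors are positive for $j\in P$ and both are nonpositive for $j\notin P$. This contradicts $K(\hat f)\leq K(f)$.
\end{proof}

\subsection{Necessity of the hypotheses}\label{sec:examples}

Given vectors $p_i\in\R^2$, set $\alpha_i=|p_i|^2$ and $\eta_{ij}=-\ip{p_i}{p_j}$ in \eqref{eq:E}, and write $r_i=e^{f_i}$. Each triangle is then congruent to the planar triangle with vertices $r_ip_i$. Its center is the origin, and $\det G=0$.

\begin{example}
Let $T$ be the boundary of a tetrahedron, and let the triangle $p_1p_2p_3$ contain the origin and $p_4\neq0$ in its interior. Near $f=0$, the heights on each edge at vertex $4$ sum to zero, and the other edges are strictly Delaunay. Changing $f_4$ changes edge lengths but no curvature. So (i) and (ii) cannot both be dropped.
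\end{example}

\begin{example}
Let $T$ be the bipyramid with equator $1,2,3$ and apexes $4,5$. Take
\[
p_1=p_2=(0,1),\qquad p_3=(1,-2),\qquad p_4=p_5=(-1,1),
\]
with $r_3=r_4=r_5=1$ and $r_1>r_2=\frac12$. The triangles at vertex $3$ contain the origin in their interiors. The heights sum to zero on $\{1,2\}$, $\{2,4\}$, and $\{2,5\}$, and all other edges are strictly Delaunay. So (i) holds. With $\psi(r)=\arctan\frac1{r+2}$, half the cone angles at vertices $1$ and $2$ are
\[
\pi+2\arctan(1-r_1)+\psi(r_1)\qquad\text{and}\qquad\pi+\psi(\tfrac12).
\]
The first is larger as $r_1\to\frac12$ and smaller at $r_1=1$, so $K_1=K_2$ for some $r_1\in(\frac12,1)$. Exchanging $r_1$ and $r_2$ gives a second Delaunay factor with the same curvature. So connectedness of $U$ is needed.
\end{example}

\begin{example}
As is well known, M\"obius transformations act on geodesic triangulations of the round sphere by vertex scaling. Applying those near the identity to the regular octahedral triangulation gives a family of strictly Delaunay metrics with $K=0$ and different edge lengths. So Theorem \ref{thm:rigidity} fails for $\G=\S$.
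\end{example}

\section{Convexity and rigidity without the Delaunay condition}\label{sec:sharp}

\subsection{The Hessian of a triangle}

Fix weights on $\{1,2,3\}$ and write $w_{ij}=w_{ij}^k$. Let $A=\adj G$, so that
\[
A_{ii}=\alpha_j\alpha_k-\eta_{jk}^2,\qquad A_{jk}=\alpha_i\eta_{jk}+\eta_{ij}\eta_{ik}.
\]
We use the coordinates $y_i=x_i$ if $\G=\E$ and $y_i=\sqrt{x_i^2+\alpha_i}$ if $\G=\H$, where $x_i=e^{-f_i}$. Put
\begin{gather*}
Q=y^TAy,\qquad B=Ay,\\
p_{ij}=\alpha_iy_j+\eta_{ij}y_i,\qquad q_{ij}=\alpha_iy_j^2+2\eta_{ij}y_iy_j+\alpha_jy_i^2,\\
D=\frac{p_{12}p_{23}p_{31}+p_{21}p_{32}p_{13}}{y_1y_2y_3}
=2(\alpha_1\alpha_2\alpha_3+\eta_{12}\eta_{13}\eta_{23})+\sum_{i\neq j}\alpha_iA_{ij}\frac{y_j}{y_i}.
\end{gather*}

In Euclidean background we have $z_j=y_j/y_i$, $S_{jj}=q_{ij}/y_i^2$, and $\Delta=Q/y_i^2$. So the triangle is nondegenerate exactly when $Q>0$ and one, hence each, of the $q_{ij}$ is positive. The cone $\Omega$ of such $y$ is a union of components of $\{y>0:Q>0\}$. On $\Omega$, \eqref{eq:dgamma} gives the formula (compare \cite{Xu})
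\begin{equation}\label{eq:w}
w_{ij}=\frac{y_iy_jB_k}{q_{ij}\sqrt Q}.
\end{equation}

In hyperbolic background the matrix $(x_ix_jC_{ij})$ equals $yy^T-G$, whose determinant is $Q-\det G$. So a triangle with positive lengths is nondegenerate exactly when $Q>\det G$. If $y=Ry^0$ with $y^0\in\Omega$, then $C_{ij}=1+\frac12R^{-2}(\ell^0_{ij})^2+O(R^{-4})$ smoothly in $y^0$, where $\ell^0$ denotes the Euclidean lengths at $y^0$. Also $t_i\to1$ as $R\to\infty$. Hence for large $R$ the hyperbolic triangle is nondegenerate, and its matrix $H$ tends to the Euclidean one, locally uniformly in $y^0$. We call this the \emph{Euclidean limit}.

In particular, weights that are realizable in $\E$ are realizable in $\H$. For the converse we lift to Minkowski space, as in \cite{BL2}. Given a hyperbolic triangle, the vectors $P_i=(x_iv_i,y_i)\in\R^{2,1}\oplus\R$ are independent and have Gram matrix $G$. Choose a null vector $N$ near $(v_1,-1)$ and outside their span. Then $y_i^0=-\ip{P_i}{N}>0$. The differences of the points $P_i/y_i^0$ span a plane in $N^\perp$ that misses $N$, and this plane is therefore Euclidean. The squared distances are $q_{ij}(y^0)/(y_i^0y_j^0)^2$, so $y^0\in\Omega$.

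We next compute the determinant. For a geometric treatment of the Euclidean determinant, see \cite{DG}.

\begin{proposition}\label{prop:det}
In Euclidean background, $H$ has a positive eigenvalue, and each of its principal $2\times2$ minors equals
\begin{equation}\label{eq:sigma}
\sigma=\frac{(y_1y_2y_3)^2D}{q_{12}q_{13}q_{23}}.
\end{equation}
Hence $H$ is positive semidefinite if and only if $D\geq0$. In hyperbolic background, $H$ has rank at least $2$, and $\det H$ has the sign of $D$.
\end{proposition}

\begin{proof}
By \eqref{eq:dgamma}, the quadratic form of $H$ is
\begin{equation}\label{eq:form}
\sum_{i<j}w_{ij}\bigl((\phi_i-\phi_j)^2+(C_{ij}-1)(\phi_i^2+\phi_j^2)\bigr).
\end{equation}
Let $\G=\E$. The values of this form on the two coordinate functions of the plane sum to $\sum w_{ij}\ell_{ij}^2=\sum h_{ij}\ell_{ij}$, which is twice the area. So there is a positive eigenvalue. The constants lie in the kernel, so the three principal minors agree, and each is the Jacobian of $(f_2,f_3)\mapsto(\gamma_2,\gamma_3)$. By the law of sines, the map
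\[
(\gamma_2,\gamma_3)\mapsto\bigl(\log(\ell_{13}/\ell_{23}),\log(\ell_{12}/\ell_{23})\bigr)
\]
has Jacobian $\sum_{i<j}\cot\gamma_i\cot\gamma_j=1$. Adding a constant to $f$ adds the same constant to each $\log\ell_{ij}$. Hence $\sigma$ is the Jacobian of $f\mapsto(\log\ell_{23},\log\ell_{13},\log\ell_{12})$. Since $\partial\log\ell_{ij}/\partial f_i=y_jp_{ij}/q_{ij}$, we get \eqref{eq:sigma}.

Let $\G=\H$. The matrix $\partial C/\partial u$ has entries $\partial_iC_{ij}=p_{ij}/(x_i^2x_j)$, so its determinant is $y_1y_2y_3D/(x_1x_2x_3)^3$. Each row has positive sum $(t_i+t_j)(C_{ij}-1)$ and a zero at the opposite vertex. So the rows are not all proportional. The map from lengths to angles is a diffeomorphism on the connected space of hyperbolic triangles. Thus $H$ has rank at least $2$, and the sign of $\det H$ is a fixed sign times that of $D$. For an equilateral triangle with $\alpha=0$ and $\eta=1$, both are positive.
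\end{proof}

\subsection{Necessity of the inequalities}

Write $a_i=\sqrt{\alpha_i}$ when $\alpha_i\geq0$. We will twice use the following observation. If $\eta_{12}=-a_1a_2$, then
\begin{equation}\label{eq:tangent}
A_{33}=0,\quad A_{13}=a_2\kappa,\quad A_{23}=-a_1\kappa,\qquad\text{where }\kappa=a_2\eta_{13}-a_1\eta_{23}.
\end{equation}

\begin{proof}[Proof that (b) implies (a) in Theorem \ref{thm:sharp}]
By the Euclidean limit we may assume $\G=\E$. Let $\Omega_0$ be a component of $\Omega$.

We claim that the slice $\Omega_0\cap\{y_1=1\}$ is unbounded. If not, maximize $Q+\varepsilon(y_2+y_3)$ over its closure. For small $\varepsilon>0$ we have $Q>0$ at the maximum, so $y_2$ and $y_3$ can be increased slightly without leaving the closure. Therefore $2B_j+\varepsilon\leq0$ there for $j=2,3$. By \eqref{eq:w}, $H_{11}=w_{12}+w_{13}<0$ at nearby points of $\Omega_0$. This contradicts (b) and proves the claim.

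It follows that the closure of $\Omega_0$ contains a nonzero point $\xi=(0,\xi_2,\xi_3)$. There $q_{1j}=\alpha_1\xi_j^2\geq0$ for $j=2,3$, so $\alpha_1\geq0$. The same argument applies to the other vertices.

Suppose $\eta_{12}<-a_1a_2$. Then $A_{33}<0$, and $Q(\xi)\geq0$ forces $\xi_2>0$. So $y_1/y_2$ takes arbitrarily small values on $\Omega_0$. By symmetry and connectedness it takes all positive values. Then $q_{12}>0$ for all positive $y_1,y_2$, which contradicts $\eta_{12}<-a_1a_2$. This proves the second inequality of \eqref{eq:star}.

For the third, we show that $\eta_{12}<a_1a_2$ implies $A_{13},A_{23}\geq0$. Note that $a_1a_2>0$ in this case. If $y\in\Omega$ for fixed $y_1,y_2$ and all large $y_3$, then $D\geq0$ gives
\begin{equation}\label{eq:limit}
\frac{\alpha_1A_{13}}{y_1}+\frac{\alpha_2A_{23}}{y_2}\geq0.
\end{equation}
If $|\eta_{12}|<a_1a_2$, then $A_{33}>0$ and $q_{12}>0$. So \eqref{eq:limit} holds for all positive $y_1,y_2$, and $A_{13},A_{23}\geq0$. Suppose instead that $\eta_{12}=-a_1a_2$. If $\kappa\neq0$ in \eqref{eq:tangent}, choose $y_1,y_2$ with $B_3=\kappa(a_2y_1-a_1y_2)>0$. Then $y\in\Omega$ for large $y_3$, but the left side of \eqref{eq:limit} is $-a_1a_2B_3/(y_1y_2)<0$. So $\kappa=0$, and $A_{13}=A_{23}=0$.

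Thus $A_{23}\geq0$ if $\eta_{12}<a_1a_2$, and likewise if $\eta_{13}<a_1a_3$. In the remaining case, $A_{23}\geq\alpha_1(\eta_{23}+a_2a_3)\geq0$.
\end{proof}

\subsection{Sufficiency of the inequalities}

\begin{proof}[Proof that (a) implies (b) and (c) in Theorem \ref{thm:sharp}]
We first check that the lengths are positive for every $f\in\R^3$. By the inequality of arithmetic and geometric means if $\G=\E$, and by Cauchy--Schwarz if $\G=\H$, the length $\ell_{12}$ is positive unless $\alpha_1=\alpha_2=\eta_{12}=0$ or $\eta_{12}=-a_1a_2<0$. The first case is not realizable. In the second, \eqref{eq:star} and \eqref{eq:tangent} force $\kappa=0$. Then $Q=-A_{12}(a_2y_1-a_1y_2)^2/(a_1a_2)\leq0$, so this case is not realizable either.

Since $A_{ij}\geq0$ for $i\neq j$,
\[
D\geq2\Bigl(\alpha_1\alpha_2\alpha_3+\eta_{12}\eta_{13}\eta_{23}+\sum_{i<j}a_ia_jA_{ij}\Bigr)=2\prod_{i<j}(\eta_{ij}+a_ia_j)\geq0.
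\]
This proves (b) for $\G=\E$.

For $\G=\H$, start at any nondegenerate $y$. By the Perron--Frobenius theorem, the largest eigenvalue of $A$ has a nonnegative eigenvector. This eigenvalue is positive by realizability. Move $y$ in the direction of the eigenvector until $Q>0$, and then multiply $y$ by $R\to\infty$. Along this path $Q$ increases, so the triangle stays nondegenerate. In the Euclidean limit, the second part of \eqref{eq:form} is $O(R^{-2})$, and its value on $(1,1,1)$ is asymptotic to $R^{-2}$ times twice the Euclidean area. So for large $R$, $H$ is positive definite on the plane spanned by $(1,1,1)$ and an eigenvector of the Euclidean matrix with positive eigenvalue. Thus the middle eigenvalue of $H$ is positive at the far end of the path. While it remains positive, $\det H\geq0$ keeps the smallest eigenvalue nonnegative. If the middle eigenvalue reached zero, the rank would therefore drop below $2$, contradicting Proposition \ref{prop:det}. This proves (b).

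For rigidity we use the extension method of \cite{BPS,Luo3}. Suppose all triangles of a surface satisfy \eqref{eq:star}, and $K(u)=K(\hat u)$. Let $\phi=\hat u-u$. Along the segment from $u$ to $\hat u$, extend the angles continuously by the values $\pi,0,0$ wherever a triangle inequality fails. By analyticity, each triangle passes between nondegenerate and degenerate only finitely often. By (b), $\sum_i\phi_i\gamma_i$ is nonincreasing for each triangle. The total over all triangles has the same value at both ends, so each of these functions is constant. Hence $H\phi=0$ wherever a triangle is nondegenerate, and all angles are constant along the segment. The angles determine the lengths, up to one common factor if $\G=\E$.
\end{proof}

\subsection{Counterexamples on bipyramids}

\begin{proposition}\label{prop:nonconstant}
In Euclidean background, $w_{23}^2/\sigma$ is not a nonzero constant on any nonempty open subset of $\Omega$ on which $\sigma\neq0$.
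\end{proposition}

\begin{proof}
If it were equal to $k\neq0$, then \eqref{eq:w} and \eqref{eq:sigma} would give an identity of nonzero polynomials
\[
y_2y_3B_1^2q_{12}q_{13}=k\,y_1q_{23}\,Q\cdot(y_1y_2y_3D).
\]
The left side is a product of complex linear forms, so $Q$ is reducible. Hence $\det A=(\det G)^2=0$, and $A=\adj G$ has rank one. Since $Q$ takes positive values and $B_1\not\equiv0$, we get $A_{11}>0$. Then $q_{23}$ has a factor $y_2-\theta y_3$ with $\theta\notin\R$. This factor does not divide the left side.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:sharp}]
Suppose \eqref{eq:star} fails. Since (b) implies (a), Proposition \ref{prop:det} shows that $\sigma<0$ on some ball in $\Omega$. We have $H_{22}H_{33}=\sigma+w_{23}^2$. So by Proposition \ref{prop:nonconstant} and symmetry, no diagonal entry of $H$ vanishes on an open subset of the ball. Shrink the ball so that none vanishes in it. Two of the entries have the same sign, say $H_{22}$ and $H_{33}$. Then
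\[
\varrho=-\sigma/w_{23}^2
\]
takes values in $(0,1)$, and it is nonconstant by Proposition \ref{prop:nonconstant}. It is also invariant under scaling of $y$.

Let $n\geq3$ be odd. Take the bipyramid with equator $\mathbb Z/2n\mathbb Z$. Give color $1$ to the apexes, color $2$ to the even vertices, and color $3$ to the odd vertices. Let $\mathcal V$ be the space of vertex functions that are invariant under $j\mapsto-j$ and under exchange of the apexes. It has dimension $n+2$. The curvature map sends nondegenerate elements of $\mathcal V$ into $\mathcal V$.

We compute the derivative of this map, in either background, at a factor that depends only on color. On functions that depend only on color, it acts by $\diag(2n,4,4)H$. Let $\theta_p=\pi p/n$ for $1\leq p\leq(n-1)/2$. Consider the functions that vanish at the apexes and equal $b\cos j\theta_p$ at even $j$ and $b'\cos j\theta_p$ at odd $j$. They sum to zero over each color, so they form an invariant plane. The derivative acts on $(b,b')$ by
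\[
4\begin{pmatrix}H_{22}&H_{23}\cos\theta_p\\H_{23}\cos\theta_p&H_{33}\end{pmatrix}.
\]
The space $\mathcal V$ is the direct sum of these subspaces. The product of the $2\times2$ determinants is a positive multiple of
\[
\Pi=\prod_p\bigl(H_{22}H_{33}-H_{23}^2\cos^2\theta_p\bigr).
\]

Let $\G=\E$. Then $\Pi=\prod_pw_{23}^2(\sin^2\theta_p-\varrho)$. Fix the value of $f$ at the apexes and keep only the equatorial curvatures; the curvature at the apexes is then determined by Gauss--Bonnet. The resulting map between spaces of dimension $n+1$ has Jacobian a positive multiple of $\sigma\Pi$. For large $n$ there is a segment in our ball, with $y_1$ constant, at whose ends the values of $\varrho$ avoid the numbers $\sin^2\theta_p$ and are separated by exactly one of them. So $\Pi$ has opposite signs at the ends. Being analytic, it changes sign at some point $f^*$ of the segment.

An injective $C^1$ map from a ball to a space of the same dimension has constant local degree, so its Jacobian cannot take both signs. Hence every ball about $f^*$ contains distinct factors $f,\hat f$ with the same curvature. Since $\sigma\neq0$, the angles of each triangle determine its two equatorial variables near $f^*$. So some triangle has different angles at $f$ and $\hat f$, and the lengths are not proportional.

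Let $\G=\H$. Multiply the same segment by a large $R$. The Jacobian on $\mathcal V$ is a positive multiple of $\Pi\det H$. We have $\det H<0$ along the segment by Proposition \ref{prop:det}, and $\Pi$ has opposite signs at the ends by the Euclidean limit. The same argument gives distinct nearby factors with equal curvature. Their angles differ because $\det H\neq0$.
\end{proof}

\end{document}
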